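# The dynamics of the connection in curvature-squared metric-affine gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher order curvature terms are known to make the independent connection of metric-affine gravity dynamical for generic couplings. We determine all the exceptions for the Einstein–Hilbert action supplemented by the sixteen parity-even invariants quadratic in the curvature. No constraint is imposed on the connection and no non-degeneracy condition on the couplings. In vacuum the exceptions form two linear families, of dimension five and four. They extend to actions of arbitrary order, and at weak curvature they have exactly the solutions of general relativity. When a minimally coupled Dirac field is added, only the square of the Ricci scalar and the Gauss–Bonnet term survive. For every other choice of couplings we exhibit an extra mode on an exact background of arbitrarily small curvature. In particular, Ricci-based theories such as Eddington-inspired Born–Infeld gravity acquire a new degree of freedom in the presence of spin.

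## 1. Introduction

A theory of gravity in which the connection is a field in its own right has 64 more unknowns than general relativity. These need not bring new degrees of freedom. With the Einstein–Hilbert Lagrangian the connection obeys an algebraic equation, and eliminating it leaves general relativity with contact interactions [1, 2].

How far does this property persist? Vitagliano, Sotiriou and Liberati [3] addressed the question by power counting. They showed that the connection remains auxiliary for second order actions, a result since extended to non-metricity and parity-odd terms [4, 5]. They also argued that fourth order terms generically excite it. They left aside the exceptions to this rule.

The best known exceptions are the Ricci-based theories, whose Lagrangian depends only on the symmetric Ricci tensor. These admit an Einstein frame [6, 7] and include Eddington-inspired Born–Infeld gravity [8]. For $f(\mathcal R)$ actions the connection is known to stay auxiliary when fermions are present [9, 10]. Ref. [10] characterizes the non-dynamical theories as those that can be made linear in the curvature by redefinitions, but does not decide which nonlinear actions have this property. The Gauss–Bonnet term is another candidate, although non-metricity spoils its topological character [11]. A recent construction of metric-affine Lovelock Lagrangians is explicitly incomplete [12].

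Searches for extra modes have mostly been made in flat space [13]. Closest to our work are two studies of actions built from the traces of the curvature. Annala and Räsänen [14] treated those with an invertible Legendre transformation, on flat and cosmological backgrounds. Barker and Marzo [15] obtained the flat spectrum for all nine quadratic couplings of this type. A flat spectrum cannot settle the question, because modes missing from it may appear on other backgrounds [14, 16]. Nonlinear uniqueness results for general quadratic actions also exist, but they assume that the connection is Levi-Civita [17, 18].

Here we give necessary and sufficient conditions on all sixteen curvature-squared couplings, both in vacuum and with a Dirac field. Sufficiency is proved for the nonlinear equations. Necessity is proved by constructing the extra modes.

Section 2 fixes the notation and states what we mean by a dynamical connection. Section 3 presents two classes of actions of arbitrary order that reduce to general relativity in vacuum. Section 4 shows that there are no others at fourth order. Fermions are added in section 5, and section 6 applies the outcome to Ricci-based gravity. We discuss the results in section 7.

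## 2. General setup

We use an orthonormal coframe $e^a$, signature $(-+++)$, and a connection one-form $\Gamma_{ab}=\Gamma_{abc}e^c$. We split it as

$$\Gamma_{ab}=\omega_{ab}+q_{ab}+v\,\eta_{ab},\tag{1}$$

with $\omega$ antisymmetric and $q$ symmetric and traceless. The one-form $v$ is the projective mode. The curvature, with its form indices last, splits correspondingly as $\mathcal R_{abcd}=W_{abcd}+Z_{abcd}+\eta_{ab}H_{cd}$, where

$$W=d\omega+\omega\wedge\omega+q\wedge q,\qquad Z=dq+\omega\wedge q+q\wedge\omega,\qquad H=dv.\tag{2}$$

From the traces $W_{ab}=W^c{}_{acb}$ and $Z_{ab}=Z^c{}_{acb}$ we form

$$r_{ab}=W_{(ab)},\qquad z_{ab}=Z_{(ab)},\qquad A_{ab}=W_{[ab]},\qquad B_{ab}=Z_{[ab]}.\tag{3}$$

The Ricci scalar is $\mathcal R=r^a{}_a$, and $z$ is traceless. The Ricci tensor has symmetric part $r+z$ and antisymmetric part $A+B+H$.

In units where $16\pi G=1$, the action is

$$S=\int d^4x\,e\,\left[\mathcal R+U(\mathcal R_{abcd})+L_M\right],\tag{4}$$

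with $U$ smooth and Lorentz invariant. The part of $\mathcal R$ quadratic in the connection is

$$M(\Gamma)=\Gamma^a{}_{fa}\Gamma^{fb}{}_b-\Gamma^{afb}\Gamma_{fba}=M(\omega)+M(q).\tag{5}$$

Both $M(\omega)$ and $M(q)$ are non-degenerate. This is the classical statement that for $U=0$ the connection is fixed algebraically up to $v$ [1].

Our matter will be a massless Dirac field, treated as a classical commuting field. Its minimally coupled Hermitian Lagrangian is [2]

$$L_M=L_{\rm kin}(e,\psi,\partial\psi)+2S^{abc}\Gamma_{abc}.\tag{6}$$

The totally antisymmetric tensor $S^{abc}$ is proportional to the dual of the axial current. For $U=0$ one obtains Einstein–Cartan theory, in which $q=0$ and $\omega_{abc}$ is the Levi-Civita connection plus $S_{abc}$.

We will also need the Gauss–Bonnet term

$$\mathcal G=W_{abcd}W^{cdab}-4W_{ab}W^{ba}+\mathcal R^2 .\tag{7}$$

The four-form $e\,\mathcal G\,d^4x$ is proportional to $\epsilon_{abcd}W^{ab}\wedge W^{cd}$. It is therefore independent of the coframe, even in $q$, and locally exact when $q=0$.

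Even Ricci-based theories have additional branches of solutions, with curvature set by the inverse couplings [19]. We are interested in the branch that contains flat space. We call a solution *weakly curved* if at each point there is a frame in which $|\mathcal R_{abcd}|<\epsilon$, for a sufficiently small $\epsilon$ depending only on $U$. We then say that:

- The connection is *non-dynamical* if the weakly curved solutions, and their linear perturbations, are exactly those of the theory with $U=0$.
- The connection is *dynamical* if there are exact solutions of arbitrarily small curvature on which some symmetry sector of the linearized equations has more free data, modulo the gauge symmetries of the action, than the same sector has for $U=0$.

We will find that for quadratic $U$ one of these alternatives always holds.

## 3. Actions of arbitrary order

Some combinations of the vacuum field equations are algebraic in the curvature (see Ref. [20] for their general structure). Let $\Pi^{abcd}=\partial U/\partial\mathcal R_{abcd}$. Varying the frame, $\delta e_c^\mu=\lambda_c{}^fe_f^\mu$, at fixed connection one-form gives

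$$2W^c{}_f-\delta^c_f\,\mathcal R=\delta^c_f\,U-2\Pi^{abcd}\mathcal R_{abfd}.\tag{8}$$

Next, vary the connection by the covariant exterior derivative of a symmetric matrix $\lambda$. The curvature changes by its commutator with $\lambda$, and so

$$2\lambda^{ab}z_{ab}=\Pi^{abcd}\left(\lambda_a{}^f\mathcal R_{fbcd}-\mathcal R_{afcd}\lambda^f{}_b\right).\tag{9}$$

The left-hand sides determine the 25 quantities $\rho=(W_{ab},z_{ab})$. It is a familiar idea that squares of algebraic field equations can be added to an action harmlessly. This suggests the two classes

$$\text{(I)}\quad U=O(\rho^2),\qquad\qquad\text{(II)}\quad U=\alpha\,\mathcal G+O(W_{ab}^2).\tag{10}$$

Here $O(X^2)$ denotes any function of the full curvature that vanishes, together with its first derivatives, wherever $X=0$.

In class (I), both $U$ and $\Pi$ are bounded by a constant times $|\rho|$, and $U$ by a constant times $|\rho|^2$. Eqs. (8) and (9) then give $|\rho|\le C\epsilon|\rho|$ for some constant $C$. For $\epsilon<1/C$ this forces $\rho=0$. Hence $U=\Pi=0$, and all the field equations reduce to those with $U=0$. Conversely, every solution of the latter has $\rho=0$ and solves the full equations. The same estimate for the linearized equations gives $\delta\rho=0$, and hence $\delta U=\delta\Pi=0$.

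In class (II), $\mathcal G$ does not contribute to eq. (8). The estimate applied to this equation alone gives $W_{ab}=0$, which leaves the equations of $\mathcal R+\alpha\mathcal G$. This Lagrangian contains $q$ only through $q\wedge q$. The equation for $q$ is therefore homogeneous, with matrix $M+O(\alpha W)$. At weak curvature this matrix is invertible, so $q=0$ and $\mathcal G$ drops out. The converse and the linearized statement follow as before.

Thus *the connection is non-dynamical in vacuum for both classes in eq. (10)*. Class (I) contains the Ricci-based theories, but it also allows arbitrary dependence on $r$, $z$ and $A$ separately.

## 4. Fourth order action in vacuum

Let $\tilde r_{ab}$ and $\tilde z_{ab}$ be the symmetric parts of $\frac12\epsilon_b{}^{cde}W_{acde}$ and $\frac12\epsilon_b{}^{cde}Z_{acde}$. Under $O(1,3)$ the curvature has eleven irreducible pieces [17, 20]:

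- the Weyl part of $W$, and a 30-dimensional part of $Z$;
- the scalar $\mathcal R$ and the pseudoscalar $\tilde r^a{}_a$;
- the traceless parts of the tensors $r,z$ and of the pseudotensors $\tilde r,\tilde z$;
- the two-forms $A,B,H$.

There is one invariant product for each pair of pieces of the same type, which gives sixteen invariants. We trade the squares of the first two pieces for $\mathcal G$ and $Z_{abcd}Z^{abcd}$. The general parity-even quadratic form is then

$$\begin{aligned}U={}&\alpha\,\mathcal G+b_0Z_{abcd}Z^{abcd}+b_1\tilde r^2+2b_2\,\tilde r\!\cdot\!\tilde z+b_3\tilde z^2+b_4(\tilde r^a{}_a)^2\\&+c_0\mathcal R^2+c_1r^2+2c_2\,r\!\cdot\!z+c_3z^2\\&+d_1A^2+2d_2\,A\!\cdot\!B+d_3B^2+H\!\cdot\!(2d_4A+2d_5B+d_6H),\end{aligned}\tag{11}$$

where products are fully contracted. We will examine the couplings in turn, setting each to zero once it has been shown to excite a mode.

### 4.1 Flat background

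Take perturbations of Minkowski space that depend only on time, so that $\mathcal R_{ab0i}=\dot\Gamma_{abi}$. Different representations of $O(3)$ decouple. The representations $3^-$, $2^-$ and $0^-$ do not occur in the coframe or in the tensors (3) and $H$. Also, $\mathcal G$ is a total derivative at quadratic order. The three sectors are parametrized by

$$q_{ijk}=s_{ijk}+\epsilon_{ikl}n_{lj}+\epsilon_{jkl}n_{li},\qquad\omega_{ijk}=\epsilon_{ijl}m_{lk}+\chi\,\epsilon_{ijk},$$

with $s$, $m$ and $n$ symmetric and traceless. Up to a common orientation sign, $\tilde r_{ij}=-\dot m_{ij}+2\dot\chi\delta_{ij}$ and $\tilde z_{ij}=3\dot n_{ij}$. Using eq. (5), the Lagrangians are

$$\begin{aligned}L_{3^-}&=-s^2-2b_0\dot s^2,\\L_{2^-}&=m^2+3n^2+b_1\dot m^2-6b_2\,\dot m\!\cdot\!\dot n+9b_3\dot n^2&&(b_0=0),\\L_{0^-}&=-6\chi^2+36b_4\dot\chi^2&&(b_0=\dots=b_3=0).\end{aligned}\tag{12}$$

In each line the non-derivative form is definite, so it can be diagonalized together with the kinetic form. Any non-zero kinetic eigenvalue gives oscillating or exponential solutions, and there are none for $U=0$. The connection is therefore dynamical unless all the $b_i$ vanish.

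### 4.2 Ricci-flat backgrounds

With $b_i=0$, the function $U'=U-\alpha\mathcal G$ is quadratic in $W_{ab}$, $Z_{ab}$ and $H_{ab}$. Every Ricci-flat metric with its Levi-Civita connection is then a solution, and its perturbations in general relativity solve the linearized equations. We look for further perturbations with $\mathcal R=0$. Define

$$\begin{aligned}\sigma&=\tfrac12\,\partial U'/\partial W_{ab}=c_1r+c_2z+d_1A+d_2B+d_4H,\\\tau&=\tfrac12\,\partial U'/\partial Z_{ab}=c_2r+c_3z+d_2A+d_3B+d_5H.\end{aligned}\tag{13}$$

Choose $\delta\omega=0$ and $\delta e_a^\mu=-\sigma_a{}^be_b^\mu$. For any connection, this shift of the frame changes $e\mathcal R$ by $-2e\,\sigma^{ab}W_{ab}$. It cancels the contribution of $U'$ to the equation for $\omega$, which is therefore satisfied. The shift also produces

$$W_{ab}=-C_{acbd}\,\sigma^{cd},\tag{14}$$

where $C_{abcd}$ is the background Weyl tensor. This is precisely the linearization of eq. (8).

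Two equations remain. The one for $q$ follows, at fixed $\tau$, from

$$L_q=M(q)+4\alpha\,C^{abcd}q_{afc}\,q^f{}_{bd}+2\tau^{ab}Z_{ab}.\tag{15}$$

The one for $v$ is

$$\nabla^a(d_4A+d_5B+d_6H)_{ab}=0.\tag{16}$$

Now take a Kasner background, $e^0=dt$ and $e^i=t^{k_i}dx^i$, whose curvature tends to zero at late times. Write

$$\theta_i=k_i/t,\qquad K=C^{12}{}_{12}=C^{03}{}_{03}=\theta_1\theta_2,\qquad p_3=1+4\alpha\,\theta_1\theta_2,$$

and define $p_1,p_2$ by cyclic permutation. Consider homogeneous perturbations that are odd under reflection of $x^1$ and of $x^2$, and even under reflection of $x^3$.

In this sector, tensors of rank two have only $12$ and $21$ components. Eq. (16) holds identically, and eq. (14) reads $W_{12}=K\sigma_{21}$, $W_{21}=K\sigma_{12}$. The only components of $q$ are $x=q_{012}$, $y=q_{021}$ and $u=q_{120}$. Eq. (2), with $\omega^i{}_0=\theta_ie^i$, gives

$$Z_{12}=-\dot x-(t^{-1}+\theta_1)x-\theta_2u,\qquad Z_{21}=-\dot y-(t^{-1}+\theta_2)y-\theta_1u.\tag{17}$$

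The first two terms of eq. (15) equal $2(p_3xy+p_1yu+p_2xu)$. Varying with the measure $t\,dt$, we find

$$\begin{aligned}p_3y+p_2u&=\theta_1\tau_{12}-\dot\tau_{12},\\p_3x+p_1u&=\theta_2\tau_{21}-\dot\tau_{21},\\p_1y+p_2x&=\theta_2\tau_{12}+\theta_1\tau_{21}.\end{aligned}\tag{18}$$

These determine $x$, $y$ and $u$ at late times. Substitution in eq. (17) yields

$$Z_{12}\simeq-\frac{p_1\ddot\tau_{12}-p_2\ddot\tau_{21}}{2p_2p_3},\qquad Z_{21}\simeq\frac{p_1\ddot\tau_{12}-p_2\ddot\tau_{21}}{2p_1p_3},\tag{19}$$

where $\simeq$ omits terms linear in $\tau$ and $\dot\tau$. There are four cases.

**(i) $(d_2,d_3)\neq0$.** Take $k_i=(\frac23,\frac23,-\frac13)$ and $H=0$. Exchange of $x^1$ and $x^2$ is then a symmetry, so we may set $r=z=0$. Eqs. (13), (14) and (19) give

$$\tau_{12}=\left(d_3-\frac{Kd_2^2}{1+d_1K}\right)B_{12},\qquad B_{12}\simeq-\frac{\ddot\tau_{12}}{p_3}.\tag{20}$$

The bracket is non-zero at all sufficiently late times. This is a regular second order equation, with a two-parameter family of solutions in which $q\ne0$.

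**(ii) $d_2=d_3=0$ and $(d_5,d_6)\ne0$.** Flat space suffices here. Let $H$ be any solution of Maxwell's equations, and put $W_{ab}=0$ and $\tau=d_5H$. Eq. (15) makes $q$ linear in $\partial H$. Every term of $Z_{ab}$ then contains $\Box H$ or the divergence of $H$, so $Z_{ab}=0$ and eqs. (13)–(16) all hold. Since $U$ depends on $H$, these waves are no longer gauge. They are the massless vector of Ref. [15].

**(iii) $d_2=d_3=d_5=d_6=0$ and $d_4\ne0$.** Use the background of case (i), with $q=0$ and $H$ any constant multiple of $dx^1\wedge dx^2$. The equations are solved by $A_{12}=-Kd_4H_{12}/(1+d_1K)$, which is non-zero. Eq. (16) is now Maxwell's equation in a medium whose response is set by the Weyl tensor.

**(iv) $d_2=\dots=d_6=0$, $\alpha\ne0$ and $(c_2,c_3)\ne0$.** Take $k_i=(-\frac13,\frac23,\frac23)$, so that $p_1\ne p_2$, and set $A=0$. Then

$$\tau_{12}=\left(c_3+\frac{Kc_2^2}{1-c_1K}\right)z_{12},\qquad z_{12}\simeq-\frac{(p_1-p_2)^2}{4p_1p_2p_3}\,\ddot\tau_{12}.\tag{21}$$

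At late times this is again a regular second order equation whose solutions have $q\ne0$.

The couplings that escape all these cases are

$$\begin{aligned}U_{\rm I}&=c_0\mathcal R^2+c_1r^2+2c_2\,r\!\cdot\!z+c_3z^2+d_1A^2,\\U_{\rm II}&=c_0\mathcal R^2+c_1r^2+d_1A^2+\alpha\,\mathcal G.\end{aligned}\tag{22}$$

They belong to the two classes of section 3. We have thus shown that *in vacuum the connection is non-dynamical if the quadratic form (11) is of type $U_{\rm I}$ or $U_{\rm II}$, and dynamical otherwise.*

## 5. Coupling to fermions

The modes found above persist when a Dirac field is added, since it may vanish on the background. Only the families (22) need to be examined.

### 5.1 Symmetric traces

Let $\mu,\nu\in\{0,3\}$ and $I,J\in\{1,2\}$, and let $\varepsilon$ be the antisymmetric $2\times2$ matrix with $\varepsilon_{12}=1$. Choose a constant null vector $\ell^\mu$, put $\xi=\ell_\mu x^\mu$, and consider the plane wave

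$$e^\mu=dx^\mu,\qquad e^I=a(\xi)\,dx^I,\qquad\psi=e^{iE\xi}\psi_0 .$$

Here $\psi_0$ is a constant chiral spinor with $\ell_a\gamma^a\psi_0=0$. Its currents are parallel to $\ell$, and we normalize $\ell$ by $S_{IJ\mu}=\varepsilon_{IJ}\ell_\mu$. The connection is the Levi-Civita one plus $S_{abc}$. Its curvature is

$$\mathcal R_{I\mu\nu J}=\beta\,\ell_\mu\ell_\nu\delta_{IJ},\qquad r_{ab}=-2\beta\,\ell_a\ell_b,\qquad\beta=1+a''/a .$$

Each term of the Dirac equation contains $\ell_a\gamma^a\psi_0$ and vanishes. For $U=0$ the frame equation has only an $\ell_a\ell_b$ component, which sets $a''/a$ proportional to $E$. Thus $\beta$ can be any constant, and we fix $\beta\ne0,1$. The curvature is arbitrarily small for small $\ell$.

This is also an exact solution for the actions (22). The tensors $\sigma$ and $\tau$ are constant multiples of $\ell_a\ell_b$, and $\ell$ is covariantly constant. The extra terms in the field equations are therefore contractions of $\ell_a\ell_b$ with the curvature or with $S_{abc}$. They vanish because $\ell$ is orthogonal to itself and to both tensors, $S_{abc}$ is traceless, and $\mathcal R=0$.

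Consider perturbations that are independent of $x^I$ and have helicity two under transverse rotations. They do not mix with the spinor, and they have no local gauge freedom. They are described by symmetric traceless $2\times2$ matrices $h,w_\mu,m_\mu,u_\mu$:

$$\begin{gathered}e^I=a\,(e^h)_{IJ}dx^J,\qquad\Gamma_{IJ\mu}=(\ell_\mu\varepsilon+u_\mu)_{IJ},\\\Gamma_{I\mu J}=(Y^+_\mu)_{IJ},\qquad\Gamma_{\mu IJ}=-(Y^-_\mu)_{IJ},\qquad Y^\pm_\mu=(\ell_\mu\lambda_-+w_\mu\pm m_\mu)e^{-h},\end{gathered}\tag{23}$$

with $\lambda_\pm=a'/a\pm\varepsilon$. The perturbations anticommute with $\varepsilon$.

We write $i$ for left multiplication by $\varepsilon$, and $\langle X,Y\rangle=\mathrm{tr}\,XY$. A subscript $\ell$ denotes contraction with $\ell^\mu$. We also define $D^\pm_\mu=\partial_\mu+\ell_\mu\lambda_\pm$. Both operators are anti-self-adjoint for the measure $a^2d^2x$.

The curvature of (23) has components $\mathcal R_{I\mu\nu J}=(F^+_{\mu\nu})_{IJ}$ and $\mathcal R_{\mu I\nu J}=-(F^-_{\mu\nu})_{IJ}$, where

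$$F^\pm_{\mu\nu}=\left[\beta\ell_\mu\ell_\nu+(D^+_\nu\pm u_\nu)(w_\mu\pm m_\mu)\pm\lambda_+\ell_\mu u_\nu\right]e^{-h}.\tag{24}$$

Including the purely transverse components, which come from $\Gamma_{I\mu}\wedge\Gamma^\mu{}_J$, the traces are

$$\begin{aligned}(W\pm Z)_{\mu\nu}&=-\mathrm{tr}\,F^\pm_{\mu\nu},\\(W\pm Z)_{IJ}&=\left[-F^{\mp\mu}{}_\mu-Y^{\mp\mu}\,\mathrm{tr}\,Y^\pm_\mu+Y^{\mp\mu}Y^\pm_\mu\right]_{IJ}.\end{aligned}\tag{25}$$

At first order only the transverse parts of $r$ and $z$ are perturbed. Denoting these perturbations by the same letters,

$$r=-D^+\!\cdot w,\qquad z=D^+\!\cdot m+2\lambda_-m_\ell+\lambda_+u_\ell .\tag{26}$$

At second order the spin coupling in eq. (6) gives $-4\langle h,iw_\ell\rangle$. It turns the term $2\langle h,D^+\!\cdot w\rangle$ of $\mathcal R$ into $2\langle h,D^-\!\cdot w\rangle$. For $\alpha=0$ the complete quadratic Lagrangian is

$$\begin{aligned}a^{-2}L_2={}&\langle w^\mu,w_\mu\rangle-\langle m^\mu,m_\mu+2u_\mu\rangle+2\langle h,D^-\!\cdot w\rangle+\langle\sigma,r\rangle+\langle\tau,z\rangle\\&+4\beta\langle u_\ell,c_1m_\ell+c_2w_\ell\rangle+4\beta\langle\partial_\ell h,c_1w_\ell+c_2m_\ell\rangle,\end{aligned}\tag{27}$$

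with $\sigma=c_1r+c_2z$ and $\tau=c_2r+c_3z$. The second line is the product of the background Ricci tensor with the second order part of eq. (25). Varying $u$, $m$, $w$ and $h$ gives

$$\begin{aligned}m_\mu&=\ell_\mu\left[\lambda_-\tau+2\beta(c_1m_\ell+c_2w_\ell)\right],\\u_\mu+m_\mu&=-D^+_\mu\tau+2\ell_\mu\left[\lambda_+\tau+\beta(c_1u_\ell+c_2\partial_\ell h)\right],\\w_\mu&=D^-_\mu h-D^+_\mu\sigma-2\beta\ell_\mu(c_1\partial_\ell h+c_2u_\ell),\\D^-\!\cdot w&=2\beta\,\partial_\ell(c_1w_\ell+c_2m_\ell).\end{aligned}\tag{28}$$

For $U_{\rm II}$ we have $c_2=c_3=0$, and these equations give $m=u=0$, that is $q=0$. Their solutions therefore remain solutions when $\alpha\ne0$.

Let $\varphi=h-\sigma$. Contracting the first three equations with $\ell^\mu$ gives $m_\ell=0$, $u_\ell=-\partial_\ell\tau$ and $w_\ell=\partial_\ell\varphi$. Put $n=-i\partial_\ell$, and note that $D^+-D^-=2i\ell$ and $(D^-)^2=a^{-1}(\partial^2+2n)\,a$.

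For $\varphi,r,z\propto a^{-1}e^{ik_\mu x^\mu}$ we have $n=\ell\cdot k$. Eq. (26) and the last of eqs. (28) become

$$r=f\varphi,\qquad z=g\varphi+2n\tau,\qquad(k^2-2n-4\beta c_1n^2)\varphi=f\sigma+g\tau,\tag{29}$$

where $f=2n(1+\beta c_1n)$ and $g=-2\beta c_2n^2$. Conversely, each solution of (29) gives a solution of (28). The determinant of this system is

$$\Delta=(1-2c_3n)\left[k^2-2n-4\beta c_1n^2-f(c_1f+c_2g)\right]-(c_2f+c_3g)(g+2c_2nf).\tag{30}$$

At fixed $k_3$, the number of free complex constants is the degree of $\Delta$ in $k_0$. For $U=0$ we have $\Delta=k^2-2n$, of degree two. The degree is at least three in each of the following cases:

- If $c_3\ne0$, the coefficient of $k_0^3$ is $2c_3\ell^0+O(\ell^3)$.
- If $c_3=0$ and $c_1c_2\ne0$, the leading term is $-8\beta^2c_1^2c_2^2n^5$.
- If $c_2=c_3=0$ and $c_1\ne0$, it is $-4\beta^2c_1^3n^4$.
- If $c_1=c_3=0$ and $c_2\ne0$, it is $8(\beta-1)c_2^2n^3$.

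The connection is therefore dynamical unless $c_1=c_2=c_3=0$.

### 5.2 The antisymmetric trace

We are left with $U=c_0\mathcal R^2+d_1A^2+\alpha\mathcal G$. Suppose that $d_1\ne0$. The action is even in $q$, so we may set $q=0$ and drop $\mathcal G$. With a scalar $\phi$ and a two-form $\sigma$, the gravitational Lagrangian is equivalent to

$$\phi\,\mathcal R+2\sigma^{ab}A_{ab}-V,\qquad V=\frac{(\phi-1)^2}{4c_0}+\frac{\sigma_{ab}\sigma^{ab}}{d_1}.$$

If $c_0=0$, one sets $\phi=1$ and omits the first term of $V$.

We first need a background with $\sigma\ne0$. Impose homogeneity, rotational symmetry about $x^3$ and spatial inversion, the last two up to a phase of the spinor. Such a reduction can be made in the action [21]. With $\zeta$ and $y$ complex, the general invariant configuration is

$$\begin{gathered}e^0=Ndt,\qquad e^1+ie^2=\zeta\,(dx^1+i\,dx^2),\qquad e^3=b\,dx^3,\qquad\sigma_{21}=s,\\\omega^1{}_0+i\omega^2{}_0=y\,(dx^1+i\,dx^2),\qquad\omega^3{}_0=\kappa\,dx^3,\qquad\omega^2{}_1=u\,dt,\end{gathered}\tag{31}$$

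together with a spinor at rest, polarized along $x^3$. Then

$$\mathcal R=4\,\mathrm{Re}X+\frac{2\dot\kappa}{Nb}+2\left|\frac y\zeta\right|^2,\qquad A_{21}=\mathrm{Im}X,\qquad X=\frac{\dot y+iuy}{N\zeta}+\frac{\kappa y}{b\zeta}.$$

Let $\nu=4b|\zeta|^2S^{120}$, and let $\vartheta$ be the multiple of the spinor phase conjugate to $\nu$. With $p=4b\zeta(\phi+is)$ and $p_\kappa=2\phi|\zeta|^2$, the reduced Lagrangian is

$$\begin{aligned}L&=\mathrm{Re}\left[\bar p\,(\dot y+iuy)\right]+p_\kappa\dot\kappa+\nu(\dot\vartheta-u)-N\mathcal H,\\\mathcal H&=b|\zeta|^2V-\frac\kappa b\,\mathrm{Re}(\bar py)-2\phi b|y|^2-2\nu\,\mathrm{Im}(y/\zeta).\end{aligned}\tag{32}$$

Regard $\zeta$ and $b$ as functions of $p,p_\kappa,\phi,s$. At $y=\kappa=\nu=0$, the function $\mathcal H$ has a non-degenerate stationary point at $(\phi,s)=(1,0)$. By the implicit function theorem, $\phi$ and $s$ can be eliminated nearby. What remains is a regular Hamiltonian system with two conserved constraints, $\mathcal H=0$ and $\nu=\mathrm{Re}(i\bar py)$.

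For small $\delta$, these constraints are solved by the initial data

$$p=4,\qquad p_\kappa=2,\qquad y=(1-i)\delta,\qquad\nu=4\delta,\qquad\kappa=\delta+O(\delta^3).$$

With $N=1$ and $u=0$, the resulting exact solution has curvature $O(\delta^2)$ near the initial time. It also has $s\ne0$, because at $s=0$ one finds $\partial_s\mathcal H=-2\nu\,\mathrm{Re}(y/\zeta)/\phi\ne0$.

Now take homogeneous perturbations of helicity one that are odd under inversion. Those of the coframe are removed by a boost and a shift $x^I\to x^I+\xi^I(t)$. There remain one complex spinor component $\delta\psi$ and four transverse vectors,

$$\chi=\delta\sigma^{I0},\qquad\gamma_0=\delta\omega^0{}_{I0},\qquad\gamma_3=\delta\omega^3{}_{I3},\qquad\gamma_\perp=\delta\omega^J{}_{IJ},$$

which we treat as complex numbers with the Euclidean product. The connection is differentiated only in $\delta W_{I0}=-\dot\gamma_3-\dot\gamma_\perp+\dots$. Adding the $\delta\omega\wedge\delta\omega$ terms and integrating by parts, we obtain

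$$\frac{L_2}{2b|\zeta|^2}=\dot\chi\cdot(\gamma_3+\gamma_\perp)-\phi\,\gamma_0\cdot\gamma_3-(\gamma_0+\gamma_3)\cdot\left[(\phi+is)\gamma_\perp\right]+\dots\tag{33}$$

The omitted terms are the kinetic term of $\delta\psi$ and non-derivative terms at most linear in the $\gamma$'s. The form quadratic in the $\gamma$'s is non-degenerate, so they can be eliminated. For the terms displayed, $\gamma_0$ imposes $\gamma_3=-(1+is/\phi)\gamma_\perp$, and extremizing over $\gamma_\perp$ gives

$$L_2=-\,b|\zeta|^2\,\frac{s^2}{2\phi(\phi^2+s^2)}\,|\dot\chi|^2+\dots,\tag{34}$$

where all other terms have at most one time derivative.

Thus $\chi$ obeys a regular second order equation and $\delta\psi$ a regular first order one, with six real initial data in all. The only remaining equation is the momentum constraint. It is conserved by diffeomorphism invariance and removes at most two data. At least four are left, whereas for $U=0$ there are at most the two contained in $\delta\psi$. The connection is therefore dynamical unless $d_1=0$.

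### 5.3 The remaining actions

The only candidates left are

$$U=c_0\mathcal R^2+\alpha\,\mathcal G.\tag{35}$$

The Dirac field does not couple to $q$, so the argument of section 3 gives $q=0$ at weak curvature, and $\mathcal G$ drops out. Quadratic curvature terms cancel in the trace of the frame equation. The Dirac contribution to this trace is proportional to $L_M$, which vanishes on shell. Hence $\mathcal R=0$, and the $c_0$ term drops out as well. The same steps apply to linear perturbations. Conversely, every Einstein–Cartan solution has $q=\mathcal R=0$ and solves the full equations.

We conclude that *with a minimally coupled massless Dirac field, the connection is non-dynamical if the quadratic form (11) reduces to (35), and dynamical otherwise.*

Adding scalars, gauge fields or fermion masses does not remove the exception (35). None of them couples to $q$, so $\mathcal G$ still drops out. One is left with an $f(\mathcal R)$ theory with torsion, in which a conformal rescaling makes both $f'$ and the connection auxiliary [9, 10].

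## 6. Ricci-based gravity as a special case

The fourth order example of Ref. [3] is $U=c\,\mathcal R_{(ab)}\mathcal R^{(ab)}+c'\,\mathcal R_{[ab]}\mathcal R^{[ab]}$. In our basis it has $c_1=c_2=c_3=c$ and all $d_i=c'$. Its connection is non-dynamical in vacuum exactly when $c'=0$. With fermions it is non-dynamical only when $c=c'=0$.

The last statement extends beyond fourth order. Consider any analytic Ricci-based Lagrangian

$$\mathcal R+c_0\mathcal R^2+c\,\mathcal R_{(ab)}\mathcal R^{(ab)}+\dots$$

On the wave of section 5.1 the Ricci tensor is traceless, squares to zero, and annihilates its own first order perturbation. Cubic and higher terms therefore affect neither the background nor eq. (27). Eq. (30) simplifies to

$$\Delta=(1-2cn)\,\tilde k^2-2n,\qquad\tilde k^2=k^2-4\beta c\,n^2.\tag{36}$$

For $c\ne0$ there is a third root, with $n\approx1/(2c)$ at small spin density. This applies in particular to Eddington-inspired Born–Infeld gravity.

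Why does the Einstein frame not exclude this mode? In that frame the connection is expressed through a second metric $\tilde g$, and the original metric is then eliminated as an auxiliary field [6, 7]. The second step requires the matter action to be free of derivatives of the original metric. The Dirac action, written in terms of the affine connection, contains derivatives of the coframe.

Eq. (36) displays this mechanism. Up to a constant factor, it is the determinant of

$$-\tilde k^2\langle\tilde h,\tilde h\rangle-\frac1c\langle h-\tilde h,h-\tilde h\rangle+2n\langle h,h\rangle.\tag{37}$$

The first term is the kinetic term of a graviton $\tilde h$ on the background $\tilde g^{ab}=\eta^{ab}-4\beta c\,\ell^a\ell^b$. The second is the potential linking the two metrics. The third is the coupling of the coframe to spin, which in general relativity merely rotates the polarization of gravitational waves [22]. Here it is the only derivative term of $h$, and it makes $h$ propagate.

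## 7. Discussion and Conclusions

We have replaced the statement that curvature-squared terms generically excite the connection by a complete list of the cases in which they do not. Our findings are as follows.

- In vacuum, the exceptions among the sixteen couplings are the two families (22). They do not form a linear space: $z^2$ and $\mathcal G$ are each harmless, but their sum is not.
- Both families extend to the classes (10) of arbitrary order, whose weakly curved vacuum solutions are exactly those of general relativity.
- With a Dirac field, only $\mathcal R^2$ and the Gauss–Bonnet term remain.
- Every analytic Ricci-based theory with a non-zero Ricci-squared coefficient has an extra mode in the presence of spin.

The kinetic terms in eqs. (21) and (34), and the cubic term in eq. (36), disappear when the background is switched off. No analysis of the flat spectrum can detect these modes. In an effective field theory, a mode such as the third root of eq. (36) lies above the cutoff at low spin density and can be discarded. If the action is taken as a complete classical theory, such modes require their own initial data. The one in eq. (34) also has a negative kinetic term.

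The classification concerns parity-even actions in which the gravitational Lagrangian depends on the connection through its curvature. Explicit torsion and non-metricity terms, including the second order ones of Ref. [3], would change both the form (5) and the algebraic equations (8) and (9), and we have not classified those theories. Our positive results concern the weakly curved branch, and the spinor has been treated classically throughout.
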